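\documentclass[12pt,reqno]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short solution to Bucher's density problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
Bucher asked in 1980 whether an infinite gap between two nested
context-free languages can always be split into two infinite parts by
a third context-free language. Maslic and Shallit recently showed that
it cannot. We give a much shorter proof of their theorem.

The main task is to find an infinite language with context-free
complement that no regular language splits into two infinite parts.
Maslic and Shallit obtained one by encoding the computations of a
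register machine. Ours is given by a formula over three letters. In
its words the letter \(c\) stands exactly at the factorial positions,
and a word is kept only if the number of \(c\)'s in it is itself the
position of a \(c\). Three comparisons of letter counts describe the
complement. We also shorten the passage from grammars to finite automata.
\end{abstract}

\section{The density problem and the main theorem}\label{sec:intro}

\subsection{Bucher's question}

In 1980 Bucher \cite{ref:bucher} posed the following problem. Suppose
that \(L\subseteq U\) are context-free languages that differ in
infinitely many words. Is there always a context-free \(K\), with
\(L\subseteq K\subseteq U\), that differs from each of them in
infinitely many words? The problem remained open until 2026, when
Maslic and Shallit \cite{ref:ms} found a counterexample.

\begin{theorem}[Maslic and Shallit]\label{thm:main}
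There exist context-free languages \(L\subseteq U\subseteq\{0,1\}^*\),
with \(U\setminus L\) infinite, such that whenever \(K\) is
context-free and \(L\subseteq K\subseteq U\), one of the sets
\(K\setminus L\) and \(U\setminus K\) is finite.
\end{theorem}

The purpose of this paper is to give a short, self-contained proof.

\subsection{Plan of the proof}

We write \(|w|\) for the length of a word \(w\), \(|w|_a\) for the
number of occurrences of the letter \(a\) in it, and \(w^R\) for its
reversal. Positions in a word are numbered from \(1\), and
\(\varepsilon\) is the empty word. Call a language
\(D\subseteq\Sigma^*\) \emph{cohesive} if it is infinite and there is
no regular \(R\) for which \(D\cap R\) and \(D\setminus R\) are both
infinite.

As in \cite{ref:ms}, we first reduce the theorem to the existence of a
cohesive language with context-free complement. This is done in
Section~\ref{sec:grammar}. Section~\ref{sec:words} then shows that the
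following language over \(\{a,b,c\}\) will do. For \(k,n\geq1\), put
\begin{equation}\label{eq:words}
 r_k=(a^{k!-1}b)^{k-1}a^{k!-1}c,\qquad
 w_n=c\,r_1r_2\cdots r_{n-1},
\end{equation}
and let
\begin{equation}\label{eq:D}
 D=\{w_{m!}:m\geq1\}.
\end{equation}
The state that a finite automaton reaches on \(w_n\) is an eventually
periodic function of \(n\), so it is eventually constant along the
factorials. Restricting \(n\) to the factorials costs only one test,
because \(w_n\) carries its own table of factorials: \(n\) is a
factorial exactly when the \(n\)-th letter of \(w_n\) is \(c\).
Section~\ref{sec:mainproof} puts the two parts together.

We assume only the following textbook facts \cite{ref:hu}. A nonempty
context-free language not containing \(\varepsilon\) has a grammar in
Chomsky normal form in which every variable derives a terminal word.
Right-linear grammars generate regular languages, and pushdown automata
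accept context-free languages. The context-free languages are closed
under union, concatenation, reversal, homomorphism, and inverse
homomorphism.

\subsection{Earlier work}

The only previous proof of Theorem~\ref{thm:main} known to us is that
of Maslic and Shallit \cite{ref:ms}, and we keep its overall plan.
Proposition~\ref{prop:reduction}, including the choice of \(L\) and
\(U\), is theirs. So are the idea of replacing variables by fixed
words, the use of factorial exponents against finite automata in this
problem, and the final binary coding. Our proof of the proposition is
shorter because it makes all the replacements at once, on one side of
the separator. It then needs no classification of the variables and no
proof that certain variables derive only one word. As precedents for
their reduction, Maslic and Shallit cite the work of Horv\'ath,
Karhum\"aki, and Kleijn \cite{ref:hkk} on languages of palindromes and
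Domaratzki's work on minimal covers; see also \cite{ref:dsy}.

The larger saving is in the language \(D\). Sections~3--5 of
\cite{ref:ms} evaluate Boolean combinations of linear comparisons with
one counter, encode the computations of affine register programs with
padding, scaling, and repeated copies, and apply the encoding to a
four-register program for factorials. None of this is needed here. The
language \eqref{eq:D} and its analysis, which replace those sections,
are the main contribution of this paper.

Cohesive languages are the infinite languages that are not
\emph{REG-dissectible} in the sense of Yamakami and Kato \cite{ref:yk}.
They gave the example of the unary words of factorial length, and
raised the question, settled in \cite{ref:ms}, of an example with
context-free complement.

Recognizing a complement by guessing an error is a classical method;
see Hartmanis \cite{ref:hartmanis}. Berstel \cite{ref:berstel} showed
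that the words that are not prefixes of an infinite word generated by
an iterated morphism form a context-free language. In studying this
property, Autebert and Gabarr\'o \cite{ref:ag} used the infinite word
\(\prod_{n\geq0}(a^{2^n}b)^{2^n}c\), which has the same two-level shape
as the words \eqref{eq:words}.

\section{Obtaining a regular language from parse trees}\label{sec:grammar}

Let \(\Sigma\) be a finite alphabet, and let \(\#\) be a letter outside it.

\begin{lemma}\label{lem:grammar}
If \(K\subseteq\Sigma^*\#\Sigma^*\) is context-free, then some regular
language \(R\subseteq\Sigma^*\) has the following properties.
\begin{enumerate}
\item[(a)] If \(x\in R\), then \(x\#y\in K\) for some \(y\).
\item[(b)] If \(x\#y\in K\), then \(x'\#y\in K\) for some \(x'\in R\).
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that \(K\) is nonempty. Take a grammar \(G\) for \(K\) in
Chomsky normal form, with start symbol \(S\), in which each variable
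\(Y\) derives a terminal word, and fix one such word \(t_Y\). The
\emph{spine} of a parse tree for a word of \(K\) is the path from the
root to the leaf \(\#\). Call the tree \emph{standard} if each subtree
hanging off the spine on the left yields \(t_Y\), where \(Y\) is the
label of its root. Let
\[
 R=\{x:\text{some word }x\#y\text{ has a standard parse tree}\}.
\]
Property (a) is immediate. For (b), take a parse tree for \(x\#y\) and
replace each subtree hanging off the spine on the left by a tree for
the corresponding \(t_Y\). The new tree is standard, and nothing to the
right of the spine has changed.

Finally, \(R\) is generated by the right-linear grammar with start
symbol \(S\) and productions
\[
\begin{array}{ll}
 X\to Y\ \mid\ t_YZ &\quad\text{for each production }X\to YZ\text{ of }G,\\[2pt]
 X\to\varepsilon &\quad\text{for each production }X\to\#\text{ of }G.
\end{array}
\]
Indeed, descending the spine of a standard tree for \(x\#y\) gives a
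derivation of \(x\): use \(X\to Y\) for a step to the left child,
\(X\to t_YZ\) for a step to the right child, and \(X\to\varepsilon\)
at the end. Conversely, a derivation of \(x\) describes in this way a
path from \(S\) to a leaf \(\#\). Attaching a tree for \(t_Y\) at each
variable \(Y\) hanging off the path, on either side, gives a parse tree
for a word \(x\#y\in K\). This word contains only one \(\#\), so the
path is the spine and the tree is standard.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let \(D\subseteq\Sigma^*\) be cohesive, and suppose that
\(A=\Sigma^*\setminus D\) is context-free. Put
\[
 L=\{x\#y^R:x,y\in A\},\qquad U=L\cup\{w\#w^R:w\in\Sigma^*\}.
\]
Then \(L\) and \(U\) satisfy Theorem~\ref{thm:main}, with the alphabet
\(\Sigma\cup\{\#\}\) in place of \(\{0,1\}\).
\end{proposition}

\begin{proof}
The words \(w\#w^R\) form a context-free language, so \(L\) and \(U\)
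are context-free by the closure properties. Their difference
\(U\setminus L=\{w\#w^R:w\in D\}\) is infinite. By the definition of \(U\),
\begin{equation}\label{eq:rigid}
 \text{if }x\#y^R\in U\text{ and at least one of }x,y\text{ lies in }D,
 \text{ then }x=y.
\end{equation}

Let \(K\) be context-free with \(L\subseteq K\subseteq U\), take \(R\)
from Lemma~\ref{lem:grammar}, and let \(w\in D\). If \(w\in R\), then
by (a) some \(w\#y^R\) lies in \(K\), and \(y=w\) by \eqref{eq:rigid}.
If \(w\#w^R\in K\), then by (b) some \(x'\#w^R\) with \(x'\in R\) lies
in \(K\), and \(x'=w\) by \eqref{eq:rigid}. Thus \(w\#w^R\in K\) if and
only if \(w\in R\). It follows that
\[
 K\setminus L=\{w\#w^R:w\in D\cap R\},\qquad
 U\setminus K=\{w\#w^R:w\in D\setminus R\}.
\]
Since \(D\) is cohesive, one of these sets is finite.
\end{proof}

\section{Words that mark the factorials}\label{sec:words}

From now on \(\Sigma=\{a,b,c\}\), and \(r_k\), \(w_n\), and \(D\) are
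given by \eqref{eq:words} and \eqref{eq:D}.

\subsection{Three conditions for membership}

A \emph{block} is a word in \(a^*\{b,c\}\), and a \emph{row} is a word
in \(\{a,b\}^*c\). Each row factors uniquely into blocks, and \(r_k\)
is the only row made of \(k\) blocks of length \(k!\). For example,
\[
 w_4=c\cdot\underbrace{c}_{r_1}\cdot\underbrace{ab\,ac}_{r_2}\cdot
     \underbrace{a^5b\,a^5b\,a^5c}_{r_3}.
\]
Since \(k!+k\cdot k!=(k+1)!\), induction gives \(|w_n|=n!\). Hence
\(D\) is infinite, and the letter \(c\) occurs in \(w_n\) exactly at
the positions \(1!,2!,\ldots,n!\).

Let \(F\) be the regular language of words whose first and last letters
are \(c\), including \(c\) itself. A word \(w\in F\) with \(|w|_c=n\)
factors uniquely as \(w=c\,s_1\cdots s_{n-1}\), where the \(s_k\) are
rows. For \(1\leq k\leq n\), let \(p_k=c\,s_1\cdots s_{k-1}\). These are
the prefixes of \(w\) that end in \(c\), and \(|p_k|_c=k\).

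\begin{lemma}\label{lem:conditions}
A word \(w\) lies in \(D\) exactly when \(w\in F\) and, in the notation above,
\begin{enumerate}
\item[(C1)] each row \(s_k\) has \(|p_k|_c\) blocks;
\item[(C2)] each block of each row \(s_k\) has length \(|p_k|\);
\item[(C3)] the letter of \(w\) at position \(|w|_c\) is \(c\).
\end{enumerate}
\end{lemma}

\begin{proof}
The word \(w_n\) lies in \(F\) and satisfies (C1) and (C2), since for
it \(p_k=w_k\) and \(s_k=r_k\). Conversely, let \(w\in F\) satisfy (C1)
and (C2), and let \(n=|w|_c\). We have \(p_1=w_1\). If \(p_k=w_k\) and
\(k<n\), then \(s_k\) consists of \(k\) blocks of length \(k!\), so
\(s_k=r_k\) and \(p_{k+1}=w_{k+1}\). Hence \(w=p_n=w_n\).

For the word \(w_n\), condition (C3) says that
\(n\in\{1!,\ldots,n!\}\). As \(n\leq n!\), this holds exactly when
\(n\) is a factorial.
\end{proof}

\subsection{Recognizing the complement with one counter}

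\begin{theorem}\label{thm:complement}
The language \(A=\Sigma^*\setminus D\) is context-free.
\end{theorem}

\begin{proof}
Define
\begin{align*}
 A_1&=\{xyz: x\in\Sigma^*c,\ y\in\{a,b\}^*c,\ z\in\Sigma^*,\
        |x|_c\neq|y|_b+|y|_c\},\\
 A_2&=\{xuyz: x\in\Sigma^*c,\ u\in(a^*b)^*,\ y\in a^*\{b,c\},\
        z\in\Sigma^*,\ |x|\neq|y|\},\\
 A_3&=\{xy: x\in\Sigma^*\{a,b\},\ y\in\Sigma^*,\
        |x|_a+|x|_b=|y|_c\}.
\end{align*}
A word \(w\in F\) lies in \(A_i\) exactly when it violates (C\(i\)).
Indeed, the factorizations considered in \(A_1\) are those with
\(x=p_k\) and \(y=s_k\) for some \(k\), and \(|y|_b+|y|_c\) is the
number of blocks of \(s_k\). The factorizations considered in \(A_2\)
are those in which \(x=p_k\) and \(y\) is a block of \(s_k\). In
\(A_3\), adding \(|x|_c\) to both sides turns the equation into
\(|x|=|w|_c\), so \(w\in A_3\) means that the letter at position
\(|w|_c\) is \(a\) or \(b\). Lemma~\ref{lem:conditions} now gives
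\[
 A=(\Sigma^*\setminus F)\cup A_1\cup A_2\cup A_3.
\]

Each \(A_i\) compares a count of letters in \(x\) with a count of
letters in the later factor \(y\), and so it is accepted by a pushdown
automaton. The automaton guesses the factorization and checks the
regular constraints on the factors in its finite control. It pushes a
token for each counted letter of \(x\), and tries to pop one for each
counted letter of \(y\). The counts are equal exactly when no attempt
fails and no token is left, and the automaton accepts or rejects
accordingly. Thus \(A\) is a union of four context-free languages.
\end{proof}

\subsection{Why finite automata cannot split the language}

\begin{theorem}\label{thm:cohesive}
The language \(D\) is cohesive.
\end{theorem}

\begin{proof}
We have seen that \(D\) is infinite. Let \(R\subseteq\Sigma^*\) be
accepted by a deterministic finite automaton with \(q\) states, and put
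\(e=q!\). Write \(u\sim v\) if the words \(u\) and \(v\) induce the same
map on the states. This equivalence relation respects concatenation,
and equivalent words are both in \(R\) or both outside it. When a map
on \(q\) points is iterated, each point lies on a cycle after \(q-1\)
steps, and the length of that cycle divides \(e\). Since \(e\geq q\),
every word \(u\) therefore satisfies
\begin{equation}\label{eq:power}
 u^{i-1}\sim u^{j-1}\qquad\text{whenever }i,j\geq e\text{ and }
 i\equiv j\pmod e.
\end{equation}

We apply \eqref{eq:power} three times. First, if \(k\geq e\), then
\(e\) divides \(k!\), so \(a^{k!-1}\sim a^{e-1}\) and
\[
 r_k\sim(a^{e-1}b)^{k-1}a^{e-1}c.
\]
Second, taking \(u=a^{e-1}b\), we get \(r_{k+e}\sim r_k\) for all
\(k\geq e\). Hence, with \(g=r_er_{e+1}\cdots r_{2e-1}\),
\[
 w_{je}=w_e\prod_{i=1}^{j-1}\bigl(r_{ie}r_{ie+1}\cdots r_{ie+e-1}\bigr)
 \sim w_e\,g^{j-1}\qquad(j\geq1).
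\]
Third, \(g^{j-1}\sim g^{e-1}\) if \(e\) divides \(j\). Thus
\(w_n\sim w_e\,g^{e-1}\) whenever \(e^2\) divides \(n\). In particular,
the words \(w_{m!}\) with \(m\geq e^2\) are all equivalent, so \(R\)
contains all of them or none of them. One of \(D\setminus R\) and
\(D\cap R\) is therefore finite.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorems~\ref{thm:complement} and~\ref{thm:cohesive},
Proposition~\ref{prop:reduction} applies to \(D\). It gives languages
\(L\subseteq U\) with the required properties over the four letters
\(a,b,c,\#\). Let \(h\) be the injective homomorphism sending these
letters to \(00,01,10,11\), respectively. The binary languages
\(h(L)\subseteq h(U)\) are context-free, and their difference
\(h(U\setminus L)\) is infinite.

Let \(K'\) be context-free with \(h(L)\subseteq K'\subseteq h(U)\).
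Then \(K=h^{-1}(K')\) is context-free, \(L\subseteq K\subseteq U\), and
\(h(K)=K'\). Hence one of
\[
 K'\setminus h(L)=h(K\setminus L),\qquad
 h(U)\setminus K'=h(U\setminus K)
\]
is finite.
\end{proof}

\section{Declaration of AI usage}

The construction in Section~\ref{sec:words} and the text of this paper
were produced by the language model Claude, starting from the paper of
Maslic and Shallit \cite{ref:ms}.

\begin{thebibliography}{9}

\bibitem{ref:ag}
J.-M. Autebert and J. Gabarr\'o, Iterated GSMs and co-CFL,
\emph{Acta Inform.} \textbf{26} (1989), 749--769.

\bibitem{ref:berstel}
J. Berstel, Every iterated morphism yields a co-CFL,
\emph{Inform. Process. Lett.} \textbf{22} (1986), 7--9.

\bibitem{ref:bucher}
W. Bucher, A density problem for context-free languages,
\emph{Bull. Eur. Assoc. Theor. Comput. Sci.} \textbf{10} (1980).

\bibitem{ref:dsy}
M. Domaratzki, J. Shallit, and S. Yu, Minimal covers of formal languages,
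in \emph{Developments in Language Theory (DLT 2001)},
Lect. Notes in Comput. Sci., Vol.~2295, Springer, 2002.

\bibitem{ref:hartmanis}
J. Hartmanis, Context-free languages and Turing machine computations,
in \emph{Mathematical Aspects of Computer Science},
Proc. Sympos. Appl. Math., Vol.~19, Amer. Math. Soc., 1967, pp.~42--51.

\bibitem{ref:hu}
J. E. Hopcroft and J. D. Ullman,
\emph{Introduction to Automata Theory, Languages, and Computation},
Addison-Wesley, 1979.

\bibitem{ref:hkk}
S. Horv\'ath, J. Karhum\"aki, and J. Kleijn, Results concerning
palindromicity, \emph{J. Inform. Process. Cybernet.} \textbf{23} (1987),
441--451.

\bibitem{ref:ms}
R. Maslic and J. Shallit, Solution to Bucher's density problem for
context-free languages, preprint, September 2026,
\url{https://arxiv.org/abs/2609.08571}.

\bibitem{ref:yk}
T. Yamakami and Y. Kato, The dissecting power of regular languages,
\emph{Inform. Process. Lett.} \textbf{113} (2013), 116--122.
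Also available at \url{https://arxiv.org/abs/1202.4883}.

\end{thebibliography}

\end{document}
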